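\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\soc}{soc}
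\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Simple smooth modules over Lie superalgebras of Virasoro type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the simple smooth modules over all Lie superalgebras of Virasoro type, in terms of simple modules over finite-dimensional Lie algebroids. This class contains the coefficient algebra of every finite Lie conformal superalgebra which is an extension of the Virasoro or Neveu-Schwarz conformal algebra by a solvable ideal. No condition is imposed on the central charges or on the action of the ideal. The classifying data are a complete invariant. They occur precisely when certain socles are nonzero, which is automatic for data defined over $\C$. The main tool is a Mackey theory for smooth modules, which removes the solvable radical of an arbitrary finite Lie conformal superalgebra in finitely many steps.
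\end{abstract}

\tableofcontents

\section{Introduction}

Many symmetry algebras of conformal field theory are extensions of the Virasoro algebra, or of an N=1 super Virasoro algebra, by a solvable ideal. The twisted Heisenberg-Virasoro algebra, the Schr\"odinger-Virasoro algebra, the planar Galilean conformal algebra and the N=1 Bondi-Metzner-Sachs (BMS) superalgebra all have this shape. Their smooth modules are the modules over the associated vertex superalgebras \cite{Li}.

Mazorchuk and Zhao \cite{MZ} proved that a simple smooth Virasoro module is a highest weight module or is induced from a simple module over a finite-dimensional solvable Lie algebra. The Neveu-Schwarz case was treated in \cite{LPX}. These theorems set the goal for the subject, which is to reduce simple smooth modules to finite-dimensional algebras.

In the presence of a solvable ideal, progress has been made one algebra at a time, and mostly under a nondegeneracy assumption. See \cite{CHS} for the Schr\"odinger-Virasoro algebra and $W(2,2)$, \cite{TYZ} for the Heisenberg-Virasoro algebra, and \cite{LPXZ2} for the superconformal current algebra. Our starting point is the work of Liu, Pei, Xia and Zhao \cite{LPXZ1}. They classified the simple smooth modules over the N=1 BMS superalgebra on which certain operators are injective, and pointed to the complete classification of smooth modules over graded Lie superalgebras as an open problem. The recent papers \cite{CLY,WY} work under similar hypotheses, and \cite{Xu} records the problem as unsolved for the planar Galilean conformal algebra.

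In this paper we treat the whole class at once, with no such hypothesis.

First, we show that an abelian ideal can be removed. A simple smooth module determines a character $\chi$ of the ideal, with values in an extension field, and a simple module over the stabilizer of $\chi$. It is recovered from these by a semi-infinite induction (Theorem \ref{mackey}). Derivations of the field enter the stabilizer, so the natural objects are Lie algebroids. Two facts make the method work. A simple module always has a vector killed by the ideal of the orbit of $\chi$, although the rings involved are far from noetherian. Moreover, the bracket of the stabilizer is again given by differential operators and residues, so the construction can be repeated.

Next, we split off Heisenberg-Clifford ideals by a free field realization (Proposition \ref{heis}). Together, the two steps remove the radical of any finite Lie conformal superalgebra (Theorem \ref{radical}).

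Finally, we prove our main result (Theorem \ref{main}). Every simple smooth module over a Lie superalgebra of Virasoro type is obtained by finitely many explicit operations from a simple module over a finite-dimensional Lie algebroid. The operations and that module form a complete invariant, and we give a necessary and sufficient condition for them to occur.

The limits of the result are as follows. As in \cite{MZ}, we do not classify the simple modules of the finite-dimensional objects. When the characters are complex valued, every such module occurs (Corollary \ref{complex}). Otherwise occurrence is the nonvanishing of a socle, and we do not make this condition more explicit. We also do not prove that the extension fields are always finitely generated.

The plan of the proof is Mackey's little group method, in the algebraic forms of Blattner \cite{Bla} and Duflo \cite{Du}. The method was applied to the BMS group in \cite{BO}, and semi-infinite induction is studied in \cite{Vo}. Recovering a simple module as the socle of a localization is Block's idea \cite{Blo}. Proposition \ref{ind} is a form of Kashiwara's lemma, and the counting argument in Lemma \ref{socle} is related to that of \cite{BMS}.

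The paper is organized as follows. Section 2 introduces local algebroids. Section 3 deals with abelian ideals and Section 4 with Heisenberg-Clifford ideals. Section 5 contains the classification and examples.

Throughout, spaces, ideals and modules are $\mathbb Z_2$-graded, and brackets are superbrackets. We suppress the signs prescribed by the Koszul rule, and write $\str$ for the supertrace.

\section{Notations and preliminaries}

\subsection{Local maps}

Let $\K\supset\C$ be a field, $F=\K((t))$ and $\partial=d/dt$. A {\bf standard space} is a space $F^r\oplus\K^s$ with the $t$-adic topology. The residue pairing makes its continuous dual a standard space. A {\bf lattice} is a linearly compact open subspace.

A multilinear form on standard spaces is {\bf local} if it is a linear combination of products of the following kind. Each argument occurs once, and each factor is a $\K$-coordinate or a residue
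$$\Res\,(f\,\partial^{n_1}x_1\cdots\partial^{n_p}x_p),$$
where $f\in F$ and the $x_i$ are $F$-coordinates of arguments. A linear or bilinear map is local if the associated form is. Thus a local linear map is a matrix of differential operators plus a continuous map of finite rank. Locality is preserved by composition and by fixing an argument.

A {\bf local space} is the image of a local idempotent. A map on it is local if its composite with the idempotent is local. For a field extension $\K'$ we write $E_{\K'}=\K'\ho_\K E$.

\begin{lemm}\label{closed}
The kernel and the image of a local map $\varphi:E\to E'$ are local subspaces, compatible with extension of scalars, and $\varphi$ is open onto its image. In particular, if $K$ and $\Lambda$ are lattices with $\varphi(K)\subset\Lambda$, then $K+\ker\varphi$ has finite codimension in $\varphi^{-1}(\Lambda)$.
\end{lemm}

\begin{proof}
If $E$ is the image of $e$, we replace $\varphi$ by $(\varphi e,1-e)$, and so assume that both spaces are standard. The ring $F[\partial]$ is a principal ideal domain. Hence multiplication by invertible matrices over it makes the differential part of $\varphi$ diagonal \cite[Chapter 3]{Ja}.

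A nonzero scalar operator sends $t^n$ to $p(n)t^{n+d}$ plus higher terms, for a fixed $d$ and a nonzero polynomial $p$. It is therefore open, with finite-dimensional kernel and cokernel. So $\varphi$ is open onto its image, and its kernel and image are closed and differ from coordinate subspaces by finite-dimensional spaces. Correcting the coordinate projections by maps of finite rank gives the required idempotents.
\end{proof}

A {\bf local Lie superalgebra} is a local space with a local bracket. Let $T=T_+\oplus T_-$ be a local space, where $T_+$ is a lattice. For a continuous operator $A$ on $T$, let $A^-$ be its compression to $T_-$. The {\bf Tate cocycle} of a representation $x\mapsto A_x$ is
\begin{equation}\label{tate}
\tau(x,y)=\str\big([A_x^-,A_y^-]-A_{[x,y]}^-\big).
\end{equation}

\begin{lemm}\label{cocycle}
If a local Lie superalgebra acts on $T$ by a local map, then $\tau$ is local.
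\end{lemm}

\begin{proof}
Up to finite-dimensional spaces, $T$ is $F^r$ and $A_x$ is the sum of a differential operator $D_x$ and an operator of finite rank. The coefficients of $D_x$ are local functions of $x$. No nonzero differential operator has finite rank, so $x\mapsto D_x$ is a representation. Passing from $A$ to $D$, or changing $T_\pm$, changes $\tau$ by $\lambda([x,y])$, where the continuous functional $\lambda$ is the supertrace of the finite rank difference of the compressions. Such a form is local. For differential operators and the standard splitting, $\tau$ is given by the formula of Kac and Peterson \cite{KP}. Up to sign, its value on $f\partial^m$ and $g\partial^n$ is $\frac{m!\,n!}{(m+n+1)!}\Res\str(f^{(n+1)}g^{(m)})$.
\end{proof}

\subsection{Local algebroids and smooth modules}

\begin{defi}
A {\bf local algebroid} over $\K$ is a $\K$-space $\g$ with a Lie superalgebra structure over $\C$, an even $\K$-linear homomorphism $\rho:\g\to{\rm Der}_\C\K$ and an even central element $\one\neq0$, such that:
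\begin{itemize}
\item[(a)] $[x,fy]=f[x,y]+\rho(x)(f)y$ for $f\in\K$;
\item[(b)] $\g^0=\ker\rho$ has finite codimension and is a local Lie superalgebra over $\K$;
\item[(c)] every $\ad x$ is continuous on $\g^0$.
\end{itemize}
\end{defi}

Let $U(\g)$ be the enveloping algebra in the sense of Rinehart \cite{Ri}, with $\one$ identified with the unit. A $U(\g)$-module is {\bf smooth} if each vector is killed by an open subspace of $\g^0$. A complex local Lie superalgebra becomes a local algebroid when we adjoin $\one$, and its modules are unchanged. Its simple smooth modules have countable dimension, so their even endomorphisms are scalars.

Let $\g_n$ consist of the elements of $\g^0$ of valuation at least $n>0$. Locality gives a constant $c$ with the following properties. For large $n$ and $m$ we have $[\g_n,\g_m]\subset\g_{n+m-c}$. If $n$ is large and $y$ has any valuation $m$, then $[\g_n,y]$ consists of elements of valuation at least $\min(n+m,n)-c$, up to a fixed finite-dimensional space which contributes only if $m\le c-n$.

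Hence, for large $n$, the lattice $K=\g_n$ is a pro-nilpotent subalgebra which does not contain $\one$ and acts locally nilpotently on $\g/K$. We call these lattices {\bf small}, and use the same letter for the pro-unipotent supergroup. If $V$ is simple and $V^K\ne0$, then $K$ acts locally nilpotently on $V$.

\begin{defi}\label{type}
A {\bf solvable series} in $\g$ is a chain $\K\one=\fr_0\subset\dots\subset\fr_p\subset\g^0$ of local subspaces which are ideals of $\g$, with abelian quotients. We say that $\g$ is {\bf built on} a complex local Lie superalgebra $\fs$ if it has such a series and a local homomorphism $\pi:\g^0\to\fs_\K$ whose kernel contains $\fr_p$ with finite codimension. It is of {\bf Virasoro type} if $\fs$ is the completed centerless Neveu-Schwarz or Ramond algebra.
\end{defi}

The map $\pi$ need not be onto. For instance, its image may be the Witt algebra $F\partial$.

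Let $\mathsf R$ be a finite Lie conformal superalgebra \cite{Ka}. Its completed coefficient algebra is $(\mathsf R\otimes\C((t)))/(\partial\otimes1+1\otimes\partial)$, with
$$[a\otimes f,b\otimes g]=\sum_{n\ge0}\tfrac1{n!}\,a_{(n)}b\otimes f^{(n)}g.$$
It is local by Lemma \ref{closed}, and its smooth modules are the usual ones. The derived series of a solvable ideal of $\mathsf R$ gives a solvable series. The same holds after twisting by an automorphism of finite order. So if the quotient of $\mathsf R$ by its radical is the centerless Virasoro or Neveu-Schwarz conformal algebra, we obtain a Lie superalgebra of Virasoro type.

\section{Smooth modules induced from abelian ideals}

In this section we fix a local algebroid $\g$, an abelian local ideal $\fa\subset\g^0$ containing $\one$, and a small lattice $K$. Put $U=U(\g)$, and let $S\subset U$ be the supercommutative $\K$-algebra generated by $\fa$. Elements of $S$ are locally $\ad$-nilpotent on $U$, so every multiplicative set of even elements of $S$ is an Ore set.

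\subsection{Orbits and stabilizers}

Call a $K$-stable ideal $I\subset S$ {\bf admissible} if it contains $\fa\cap K$, the ring $(S/I)^K$ is a purely even domain, and $S/I$ is torsion free over that ring. Fix such an ideal. Let $\Sigma$ be the set of even elements of $S$ whose images in $S/I$ are nonzero invariants. Put
$$B=\Sigma^{-1}S,\qquad R=B/IB,\qquad \K'=R^K={\rm Frac}\,(S/I)^K.$$
We write $I$ for $IB$, and $K$ for $K_{\K'}$ when no confusion can arise.

\begin{lemm}\label{orbit}
There is a point $\chi:R\to\K'$ whose orbit map identifies $R$ with the coordinate ring of $K/K_\chi$, where $K_\chi$ is the stabilizer. Moreover, $R=\K'[q_1,q_2,\dots]$ is a polynomial superalgebra, and $\fn=\ker\chi$ is generated by the $q_j$.
\end{lemm}

\begin{proof}
Choose elements $a_1,a_2,\dots$ giving a basis of $\fa/(\fa\cap K+\K\one)$ on which $K$ acts strictly triangularly. Let $R_j\subset R$ be generated over $\K'$ by $a_1,\dots,a_j$, and suppose that $R_j$ is the coordinate ring of $K/H_j$. Let $K$ act on the polynomial ring $R_j[y]$ by the formulas by which it acts on $a_{j+1}$. This is the coordinate ring of the affine line bundle over $K/H_j$ defined by an additive character $\psi$ of $H_j$.

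If $\psi\ne0$, the bundle is $K/\ker\psi$. Then $R_j[y]$ has no proper nonzero stable ideal, so it maps isomorphically onto $R_{j+1}$. If $\psi=0$, then $y-f$ is invariant for some $f\in R_j$. Its image lies in $\K'$, so $R_{j+1}=R_j$. Passing to the union proves the lemma.
\end{proof}

The map $K\to K/K_\chi$ has a section $\sigma$ through the identity, given by the product of the exponentials of a complementary basis adapted to the $\g_m$. By an {\bf equivariant module} we mean an $R$-module $E$ with a compatible smooth, locally nilpotent action of $K$. The section identifies $E$ with $R\otimes_{\K'}E/\fn E$, naturally in $E$. So equivariant modules are free, and kernels and images of equivariant maps can be computed on fibres.

Let $\D=B+B\g\subset\Sigma^{-1}U$ be the space of first order operators. Call $D\in\D$ {\bf tangent} if $[D,I]\subset I$, and let $\D'$ be the space of tangent operators. The quotient $\cN=\D/\D'$ is an equivariant module. Fix $z_1,z_2,\dots\in\D$ which lift a basis of $\cN$. Put
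$$\g_\chi=\{x\in\g^0_{\K'}\mid\chi([x,\fa])=0\},\qquad \ft=\{x\in\g_{\K'}\mid \chi([x,I])=0\},$$
where $x\mapsto\chi([x,f])$ is extended $\K'$-linearly.

\begin{lemm}\label{dual}
The fibre of $\cN$ is $\g_{\K'}/\ft$, and $K+\g_\chi$ has finite codimension in $\ft$. There is an ideal $J\subset I$, generated by $\fa\cap K$ and finitely many further elements, such that for every $p$ there are $g_1,\dots,g_p\in J$ with
\begin{equation}\label{delta}
[z_i,g_j]\equiv\delta_{ij}\pmod I,\qquad 1\le i,j\le p.
\end{equation}
\end{lemm}

\begin{proof}
The bracket gives an equivariant pairing $\cN\times I\to R$ with zero left kernel. On an equivariant submodule of finite rank it factors through the equivariant module $I/(I^2+(\fa\cap\g_m)B)$, for large $m$. So the pairing of fibres also has zero left kernel, which is the first assertion.

Apply Lemma \ref{closed} to the local map $x\mapsto\chi([x,\cdot\,])$ from $\g^0_{\K'}$ to $\fa_{\K'}^*$, and to the lattice $(\fa\cap K)^\perp$. We find that $K+\g_\chi$ has finite codimension in $\{x\mid\chi([x,\fa\cap K])=0\}$, a space which contains $\ft$. Hence $\fa\cap K$ and finitely many further elements of $I\cap S$ separate the points of $\g_{\K'}/\ft$. Let $J$ be the $K$-stable ideal they generate. It has the required form, since $K$ acts locally finitely on $S/(\fa\cap K)S$. By equivariance, $J$ maps onto the dual of every equivariant submodule of $\cN$ of finite rank. This gives \eqref{delta}.
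\end{proof}

The quotient $\fA=\D'/\D I$ is a Lie algebroid over $R$. It acts on the vectors killed by $I$ in any $\Sigma^{-1}U$-module. Let $\widehat\fA$ be its completion with respect to the submodules $R\g_m$, which acts on every smooth $\fA$-module. Taking the closure in the denominator, we define the {\bf stabilizer}
$$\g'=\{D\in\widehat\fA\mid[D,\fn]\subset\fn\}\big/\,\fn\widehat\fA .$$
It acts by derivations on $R/\fn=\K'$.

\begin{prop}\label{descent}
The functor $M\mapsto R\otimes_{\K'}M$ is an equivalence from smooth $\g'$-modules on which $K_\chi$ is locally nilpotent to smooth $\fA$-modules on which $K$ is locally nilpotent.
\end{prop}

\begin{proof}
Let $\partial_j\in R\ho K$ be the Maurer-Cartan derivative of $\sigma$ in the direction $q_j$. It acts as $\partial/\partial q_j$ on every equivariant module trivialized by $\sigma$. The $\partial_j$ commute. They tend to zero, because $\sigma$ modulo $\g_m$ involves finitely many variables. Subtracting $\sum_j[D,q_j]\partial_j$ from $D$, we get
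$$\widehat\fA=\big(R\ho\langle\partial_j\rangle\big)\oplus\fC,$$
where $\fC$ is the centralizer of all the $q_j$. The fibre of $\fC$ is $\g'$.

Let $\fC^0$ be the centralizer of $R$. The quotient $\fC/\fC^0=\widehat\fA/(\fC^0+R\ho K)$ has finite rank by Lemma \ref{dual}. On $\fC^0$ and on this quotient we have $\ad(fx)=f\ad x$ for $f\in R$ and $x\in K$. So on both of them the flat connection $\ad\partial_j$ is the trivial connection defined by $\sigma$. By the polynomial Poincar\'e lemma it is trivial on $\fC$.

Thus every element of $\g'$ has a unique lift commuting with all $q_j$ and $\partial_j$. These lifts form a copy of $\g'$, and $\fC=R\ho\g'$. It follows that $\widehat\fA$ acts on $R\otimes M$ for every smooth $\g'$-module $M$, and the action of $K$ is the one induced from $K_\chi$. Conversely, a smooth $\fA$-module on which $K$ is locally nilpotent is equivariant. It equals $R\otimes M$, where $M$ is the common kernel of the $\partial_j$.
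\end{proof}

\begin{prop}\label{local}
The stabilizer $\g'$ is a local algebroid over $\K'$. We have $(\g')^0\cong\g_\chi/\ker(\chi|_{\fa_{\K'}})$, with the bracket $[x,y]+\tau(x,y)\one$, where $\tau$ is a Tate cocycle of the action of $\g_\chi$ on $\g^0_{\K'}/\g_\chi$.
\end{prop}

\begin{proof}
By the previous proof, $(\g')^0$ is the fibre of $\fC^0$ and has finite codimension. Its elements are represented by tangent operators $D=\sum f_ix_i$, with $f_i\in B$ and $x_i\to0$ in $\g$, whose value $x=\sum\chi(f_i)x_i$ lies in $\g_\chi$. Every $x\in\g_\chi$ is such a value, by Lemma \ref{dual}.

Put $T=\g_{\K'}/\g_\chi$ and $T_+=\ft/\g_\chi$. The latter is a lattice, and we choose a complement $T_-$. Let $A_x$ be the adjoint action on $\g^0_{\K'}/\g_\chi$, extended by zero on a finite-dimensional complement in $T$. The vector field defined by $D$ vanishes at $\chi$, so it has a linearization $L_D$ on $T$, which sends $y$ to the value of $[D,y]$. The map $D\mapsto L_D$ preserves brackets, and $L_D$ preserves $T_+$. On $\g^0_{\K'}/\g_\chi$ we have
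$$(L_D-A_x)(y)=-\sum_i\chi([y,f_i])\,x_i .$$
Hence $\Phi_D=(L_D-A_x)^-$ has finite rank.

We claim that the class $s(x)$ of $D-\str\Phi_D$ in $\g'$ depends only on $x$. A tangent operator with value zero is a convergent sum of terms $fD_1$, with $\chi(f)=0$ and $D_1$ tangent, and of terms $gy$, with $g\in I$ and $y\in\g$. A term of the first kind has class zero, and its linearization has image in $T_+$. A term of the second kind has class $-\chi([y,g])$. Its linearization $y'\mapsto-\chi([y',g])\,y$ vanishes on $T_+$, and has the same number as its supertrace. This proves the claim.

Clearly $s(a)=\chi(a)\one$ for $a\in\fa_{\K'}$, and $s$ is the natural map on a sufficiently small lattice. So $s$ induces the stated isomorphism of spaces. Let $D$ and $D'$ have values $x$ and $y$. Since $L_{[D,D']}^-=[L_D^-,L_{D'}^-]$, and a commutator with an operator of finite rank has supertrace zero, we obtain
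$$[s(x),s(y)]-s([x,y])=\str\Phi_{[D,D']}=\str\big([A_x^-,A_y^-]-A_{[x,y]}^-\big)=\tau(x,y).$$
Locality now follows from Lemmas \ref{closed} and \ref{cocycle}.
\end{proof}

\subsection{Constructing simple smooth modules}

For a smooth $\g'$-module $M$ on which $K_\chi$ is locally nilpotent, put $M_0=R\otimes M$ and
$$\Ind M=\big(\Sigma^{-1}U/(\Sigma^{-1}U)I\big)\otimes_{U(\fA)}M_0 .$$
Smooth vectors form a $\Sigma^{-1}U$-submodule, so $\Ind M$ is smooth.

\begin{prop}\label{ind}
The vectors of $\Ind M$ killed by $I$ are those of $M_0$, and every nonzero submodule meets $M_0$. Hence $\Ind M$ is simple over $\Sigma^{-1}U$ if and only if $M$ is simple. In that case its socle over $U$ is zero or simple. The socle is nonzero if and only if, for a fixed $0\ne v\in M_0$, the submodules $Ufv$ with $f\in\Sigma$ have a smallest member.
\end{prop}

\begin{proof}
For the PBW filtration, the graded module of $\Sigma^{-1}U/(\Sigma^{-1}U)I$ is the symmetric algebra over $R$ of $R\otimes\g/\fa$. This last module is the direct sum of $\fA/R$ and the span of the $z_i$. Therefore $\Ind M=\bigoplus_\alpha z^\alpha M_0$, the sum being over ordered monomials.

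Take a vector of degree $d>0$ in $z_1,\dots,z_p$. The elements $g_j$ of \eqref{delta} lower its degree, and act on its top part as $-\partial/\partial z_j$. Some of them do not kill it. This proves the first sentence, and Proposition \ref{descent} gives the second.

If $\Ind M$ is simple, every nonzero $U$-submodule has localization $\Ind M$, so it contains $fv$ for some $f\in\Sigma$. Any two such submodules meet, since $\Sigma$ is multiplicative. The remaining assertions follow.
\end{proof}

\subsection{Characterization of simple smooth modules}

Let $V$ be a simple smooth $\g$-module with $V^K\neq0$. By local $\ad$-nilpotence, an even element of $S$ acts on $V$ either injectively or locally nilpotently. So the locally nilpotent elements form a prime ideal $\mathfrak p$. Let $I(V)$ be the largest $K$-stable ideal contained in $\mathfrak p$.

This ideal is admissible. Indeed, it contains $\fa\cap K$, and an element of $\mathfrak p$ which is invariant modulo $I(V)$ lies in $I(V)$. So the invariants embed in $S/\mathfrak p$. If $f\in\Sigma$ and $fg\in I(V)$, then all iterated $K$-derivatives of $g$ lie in $\mathfrak p$, whence $g\in I(V)$.

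Take $I=I(V)$. The set $\Sigma$ acts injectively on $V$, so $\Sigma^{-1}V$ is a simple $\Sigma^{-1}U$-module whose socle over $U$ is $V$. Each element of $I$ is locally nilpotent on it. As $I$ need not be finitely generated modulo $\fa\cap K$, the next statement requires proof.

\begin{lemm}\label{socle}
Some nonzero vector of $\Sigma^{-1}V$ is killed by $I$.
\end{lemm}

\begin{proof}
Let $J$ be as in Lemma \ref{dual}. It is generated by $\fa\cap K$ and finitely many commuting, locally nilpotent elements, so it kills a vector $v\ne0$. Suppose that $fv\neq0$ for some $f\in I$. By simplicity $v=ufv$, where $u$ is a sum of products of at most $C$ elements of a finite set $X\subset\D$.

We first adjust $f$. Since $\D=\D'+\sum Bz_i$, each word of length at most $2C$ in the operators $\ad x$, $x\in X$, can be rewritten on $B$ as a finite sum $\sum t_\alpha(\ad z)^\alpha$. Here the $t_\alpha$ preserve $I$, and $|\alpha|\le2C$. Only finitely many $z_i$ occur, say $z_1,\dots,z_p$. Choose $g_1,\dots,g_p\in J$ as in \eqref{delta}. For $b\in B$ and $|\beta|\le|\alpha|$ we have
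$$(\ad z)^\beta(bg^\alpha)\equiv\pm\delta_{\alpha\beta}\,\alpha!\,b\pmod I .$$
By induction on $|\alpha|$, we can subtract from $f$ a combination of the $g^\alpha$, $\alpha\neq0$, so that $(\ad z)^\alpha f\in I$ for all $|\alpha|\le2C$. This does not change $fv$. Now every word of length at most $2C$ in $\ad X$ sends $f$ into $I$. Let $Y\subset I$ be the finite set of the resulting elements.

For every $n$ we have $v=(uf)^nv$. Expand this, and move all copies of $f$ to the right. Each term has the form
$$u'\,(w_1f)\cdots(w_nf)\,v,$$
where the $w_i$ are words in $\ad X$ of total length at most $Cn$. At least $n/2$ of the factors $w_if$ therefore belong to $Y$. All the factors commute, and the finitely many elements of $Y$ are nilpotent on $v$. So every term vanishes for large $n$, and $v=0$. This contradiction shows that $Iv=0$.
\end{proof}

\begin{theo}\label{mackey}
The assignment $(I,M)\mapsto\soc_U\Ind M$ is a bijection onto the set of isomorphism classes of simple smooth $\g$-modules with $V^K\ne0$. Here $I$ runs over the admissible ideals, and $M$ runs over the classes of simple smooth $\g'$-modules such that $K_\chi$ is locally nilpotent on $M$ and the socle is nonzero. The bijection preserves endomorphism rings. If $\K'=\K$, then $\Ind M$ is itself simple over $U$.
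\end{theo}

\begin{proof}
Let $V$ be given and put $I=I(V)$. The space $M_0$ of vectors of $\Sigma^{-1}V$ killed by $I$ is nonzero by Lemma \ref{socle}. On it $K$ commutes with $\Sigma$, and so acts locally nilpotently. Hence $M_0=R\otimes M$ by Proposition \ref{descent}. The natural map $\Ind M\to\Sigma^{-1}V$ is onto by simplicity, and injective by Proposition \ref{ind}. So $M$ is simple and $V=\soc_U\Ind M$.

Conversely, let $V=\soc_U\Ind M\neq0$. This module is simple, and $\Sigma^{-1}V=\Ind M$. If $v\in M_0$ is killed by $K$, so is $fv$ for $f\in\Sigma$. Thus $V^K\ne0$. The elements of $I$ are locally nilpotent on $V$. Any larger $K$-stable ideal of $S$ contains an element which is a nonzero invariant modulo $I$, and so meets $\Sigma$. Hence $I(V)=I$, and $M$ is recovered from $V$.

Endomorphisms extend to the localization and preserve the socle, so they are the same for $V$, $\Ind M$ and $M$. Finally, if $\K'=\K$, then each element of $\Sigma$ is a nonzero element of $\K$ plus a locally nilpotent operator. Its inverse therefore preserves all $U$-submodules.
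\end{proof}

\section{Free field realizations}

Let $\fh\subset\g^0$ be a local ideal of $\g$ with $[\fh,\fh]\subset\K\one$ and with center $\K\one$. Let $K$ be a small lattice and put $\fh_+=\fh\cap K$. Choose a closed complement $\bar\fh\supset\fh_+$ to $\K\one$ in $\fh$.

The bracket defines an injective local map $\bar\fh\to\bar\fh^*$. Its image is closed and has zero annihilator, so it is an isomorphism by Lemma \ref{closed}. Hence
$$\bar\fh=\fh_-\oplus\fh_0\oplus\fh_+,$$
where $\fh_\pm$ are isotropic and dual to each other, and $\fh_0$ is finite-dimensional and orthogonal to both. Let $\mathcal F=S(\fh_-)$ be the Fock module of $\fh_-\oplus\fh_+$.

\begin{prop}\label{heis}
Put $\g_1=\{x\in\g\mid[x,\bar\fh]\subset\bar\fh\}$. There is a local algebroid $\g''=\g_1\oplus\fh_0$, whose bracket on $\g_1$ differs from the original one by scalars, such that $M\mapsto\mathcal F\otimes M$ is an equivalence from smooth $\g''$-modules to smooth $\g$-modules on which $\fh_+$ is locally nilpotent.
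\end{prop}

\begin{proof}
For $x\in\g$, the $\one$-component of $[x,\cdot\,]$ is a continuous linear functional on $\bar\fh$, so it is given by an element of $\bar\fh$. Therefore $\g=\g_1\oplus\bar\fh$. The space $\g_1\cap\g^0$ is the kernel of a local map.

Choose dual bases of $\fh_\pm$ and declare them to be flat. Choose also a flat connection on $\fh_0$ which preserves the form, using a symplectic basis of its even part and an orthogonal basis of its odd part. This defines a connection $\nabla$ on $\bar\fh$. For $x\in\g_1$, the operator $\ad x-\nabla_{\rho(x)}$ is $\K$-linear, continuous and preserves the form. So it is the bracket with a normally ordered quadratic expression $\theta(x)$ in $\bar\fh$, which acts on every smooth module.

Put $x^\natural=x-\theta(x)$. This operator acts on $\bar\fh$ by $\nabla_{\rho(x)}$. By Wick's theorem, $[x^\natural,y^\natural]-[x,y]^\natural$ is a scalar which does not depend on the module. On $\g_1\cap\g^0$ it is a constant multiple of the Tate cocycle of $\bar\fh$, up to the coboundary of a continuous functional. So the $x^\natural$ and $\fh_0$ span a local algebroid $\g''$, by Lemma \ref{cocycle}.

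The algebroid $\g''$ commutes with the chosen bases of $\fh_\pm$. By the Stone-von Neumann lemma, a smooth module on which $\fh_+$ is locally nilpotent equals $\mathcal F\otimes M$, where $M$ is the space of $\fh_+$-invariants. Conversely, $x=x^\natural+\theta(x)$ defines an action of $\g$ on $\mathcal F\otimes M$. Smoothness is preserved in both directions, because $\theta(x)$ kills $M$ for all $x$ in a sufficiently small lattice.
\end{proof}

\section{Classification of simple smooth modules}

\subsection{Removing the radical}

Let $\g$ be built on $\fs$, with a solvable series of length $p>0$. The center $\fa$ of $\fr_1$ is an abelian ideal, and it is local by Lemma \ref{closed}. Choose $K$ and an admissible ideal, and form $\g'$.

The images of $(\fr_i)_{\K'}\cap\g_\chi$ form a solvable series in $\g'$. They are ideals because they are the fibres of the ideals $\fC^0\cap(R+R\ho\fr_i)$ of $\widehat\fA$. The map $\pi$ descends to $(\g')^0$ by Proposition \ref{local}. The ideal $(\fr_1)_{\K'}$ lies in $\g_\chi$ and acts by zero on $\g^0_{\K'}/\g_\chi$, so $\tau$ vanishes on it. Its image $\fh$ in $\g'$ therefore has center $\K'\one$.

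Apply Proposition \ref{heis} to $\fh$. Intersect the series with $\g_1$, and extend $\pi$ by zero on $\fh_0$. The resulting algebroid $\g''$ is built on $\fs$, with a series of length $p-1$.

Repeating these two steps $p$ times gives a {\bf reduction chain}
$$\mathbf c:\quad\g=\g(0),\ \g(1),\ \dots,\ \g(2p)=\g(\mathbf c).$$
In $\g(\mathbf c)$ the kernel of $\pi$ is finite-dimensional. For a simple smooth $\g(\mathbf c)$-module $N$, define
$$N_{2p}=N,\qquad N_{2i+1}=\mathcal F\otimes N_{2i+2},\qquad N_{2i}=\soc\Ind N_{2i+1}.$$
Call $(\mathbf c,N)$ {\bf effective} if, for each $i$, the corresponding $K_\chi$ is locally nilpotent on $N_{2i+1}$ and the socle is nonzero. In that case put $V(\mathbf c,N)=N_0$.

We fix once and for all the base points, sections and splittings used in Sections 3 and 4. At each step we use the largest small lattice which has a nonzero invariant in the module at hand. A simple smooth module then determines a pair $(\mathbf c,N)$, which we call its {\bf datum}.

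\begin{theo}\label{radical}
Let $\g$ be a complex local Lie superalgebra built on $\fs$, for example the coefficient algebra of any finite Lie conformal superalgebra. For each effective pair, $V(\mathbf c,N)$ is a simple smooth $\g$-module. Each simple smooth $\g$-module has an effective datum $(\mathbf c,N)$, and is isomorphic to $V(\mathbf c,N)$. The even endomorphisms of $N$ are complex scalars.
\end{theo}

\begin{proof}
Apply Theorem \ref{mackey} and Proposition \ref{heis} at each step.
\end{proof}

\subsection{Algebras of Virasoro type}

We now describe the last member of a chain. Let $\fv=\bigoplus_j\fv_j$ be the complex Virasoro, Neveu-Schwarz or Ramond algebra, with basis $L_n$, $G_j$, $c$. We use two standard facts about the completed centerless algebra. Its continuous derivations are inner, and its universal continuous central extension is the completion of $\fv$.

\begin{lemm}\label{end}
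Let $\g$ be a local algebroid of Virasoro type with $\ker\pi$ finite-dimensional. Then either $\g$ is finite-dimensional, or there are a homomorphism $\fv\to\g^0$, for one of the three algebras $\fv$, and a finite-dimensional subalgebroid $\ff$ which commutes with $\fv$, such that $\g$ is the sum of $\ff$ and the closure of $\K\fv$.
\end{lemm}

\begin{proof}
The image $\fs'$ of $\pi$ is a local subalgebra. So each of its two homogeneous parts has finite dimension or finite codimension in $F$. If the even part is finite-dimensional, so is the odd part, since the squares of an open space of odd elements span an infinite-dimensional space.

Otherwise the even part contains a lattice and elements of arbitrarily negative order. Their brackets have all orders, so it is the Witt algebra. The odd part is then a closed submodule of the topologically simple module of $(-\frac12)$-densities. Thus $\fs'$ is the completion of $\K\otimes\fv/c$ for one of the three algebras $\fv$.

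In this case $\ff^0=\ker\pi$ is the largest finite-dimensional ideal of $\g^0$. For $x\in\g$, the space $\ff^0+[x,\ff^0]$ is such an ideal too, so $\ff^0$ is an ideal of $\g$. Its centralizer in $\g^0$ is a closed ideal of finite codimension, and hence is a central extension of $\fs'$. This gives a unique lift of $\fv$ to the centralizer.

Each $x\in\g$ acts on $\fs'$ as the sum of an inner derivation and the coefficientwise action of $\rho(x)$. After subtracting an element of the closure of $\K\fv$, it commutes with $\fv/c$, and so with $\fv$ by uniqueness of the lift. Take for $\ff$ the centralizer of $\fv$. It is finite-dimensional because $\ff\cap\g^0=\ff^0$.
\end{proof}

In the second case of Lemma \ref{end}, for an integer $r\geq0$ we form the finite-dimensional algebroid
$$\mathfrak q_r=\ff+\K\otimes(\fv_{\ge0}/\fv_{>r}),$$
in which $c$ is identified with its image in $\ff$. Call a simple $\mathfrak q_r$-module $P$ {\bf reduced} if either $r\ge1$ and $L_r$ is injective on $P$, or $r=0$ and $L_0$ and $c$ act by complex scalars. Put $\Delta(P)=U(\fv)\otimes_{U(\fv_{\geq0})}P$. The next lemma extends the theorems of \cite{MZ,LPX} to modules with coefficients.

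\begin{lemm}\label{top}
If $P$ is reduced, then $\Delta(P)$ has a unique simple quotient $L(P)$, which equals $\Delta(P)$ when $r\ge1$. Every simple smooth $\g$-module $N$ whose even endomorphisms are complex scalars is isomorphic to $L(P)$ for a unique $r$ and a unique reduced $P$.
\end{lemm}

\begin{proof}
Let $r\ge1$, and let $P$ be any $\mathfrak q_r$-module on which $L_r$ is injective. Filter $\Delta(P)$ by giving $\fv_{-j}$, $j>0$, the weight $j+r/2$. An element $y\in\fv_{r+j}$ lowers the filtration by $j+r/2$. On the graded space $S(\fv_{<0})\otimes P$ it acts as $\sum_x[y,x]\,\partial/\partial x$, where $x$ runs over a basis of $\fv_{-j}$.

The matrix $([y,x])$ has nonzero multiples of $L_r$ on the diagonal. Its other entries occur only in the Ramond case, and are multiples of $G_r$, which has square zero on $P$ and commutes with $L_r$ there. So the matrix is injective. Consequently the $\fv_{>r}$-invariants of $\Delta(P)$ are $P$, and every nonzero submodule meets $P$. Thus $\Delta(P)$ is simple if and only if $P$ is. If $r=0$ and $P$ is reduced, then $\Delta(P)$ is graded by $L_0$, and the usual highest weight argument gives $L(P)$, with $\fv_{>0}$-invariants $P$.

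Now let $N$ be given. Take the least integer $r\ge0$ for which the space $P$ of $\fv_{>r}$-invariants is nonzero. Suppose that $r\geq1$ and that $L_r$ has a kernel in $P$. An odd generator of degree $r-\frac12$ or $r$ preserves this kernel and has square zero on it. So $\fv_{>r-1}$ kills a nonzero vector, contrary to the choice of $r$. Hence $L_r$ is injective on $P$, and $N=\Delta(P)$ by the above.

Suppose that $r=0$. The element $c$ is a scalar. If $L_0$ has an eigenvector in $P$, then $N$ is graded and bounded below, so $N=L(P)$ with $P$ reduced. Otherwise $P$ is torsion free over $\C[L_0]$. For fixed $c$, Verma modules with transcendental highest weight are simple, by the determinant formulas \cite{KR,IK}. So the invariants of $\Delta(P)$ are $P$, and $N=\Delta(P)$. But then the action of $L_0$ on $P$ induces an endomorphism of $N$ which is not a scalar, a contradiction.

In each case $r$ and $P$ are recovered from the invariants of $L(P)$, which gives uniqueness.
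\end{proof}

We can now state the main result.

\begin{theo}\label{main}
Let $\g$ be a complex Lie superalgebra of Virasoro type. Consider the pairs $(\mathbf c,N)$, where $\mathbf c$ is a reduction chain and one of the following holds:
\begin{itemize}
\item[\rm(A)] $\g(\mathbf c)$ is finite-dimensional and $N$ is a simple module over it;
\item[\rm(B)] $\g(\mathbf c)$ is infinite-dimensional and $N=L(P)$, where $P$ is a reduced simple module over one of the finite-dimensional algebroids $\mathfrak q_r$.
\end{itemize}
Then the simple smooth $\g$-modules are exactly the modules $V(\mathbf c,N)$ given by the effective pairs. Two simple smooth modules are isomorphic if and only if their data have the same chain and isomorphic modules $N$. In case {\rm(B)} the latter means that they have the same $r$ and isomorphic modules $P$.
\end{theo}

\begin{proof}
By Theorem \ref{radical}, a simple smooth module is determined by its datum $(\mathbf c,N)$, and the even endomorphisms of $N$ are complex scalars. Lemmas \ref{end} and \ref{top} show that the datum is of the form (A) or (B). Conversely, in both cases $N$ is simple and smooth, so an effective pair gives a simple smooth module by Theorem \ref{radical}.
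\end{proof}

\begin{coro}\label{complex}
Choose an arbitrary continuous even character $\chi:\fa\to\C$ with $\chi(\one)=1$ at each abelian step, and any $N$ as in {\rm(A)} or {\rm(B)}. If the lattices at the abelian steps are small enough, the resulting pair is effective, and no passage to a socle is needed.
\end{coro}

\begin{proof}
If $\chi$ vanishes on $\fa\cap K$, then the ideal of the orbit $K\chi$ is admissible, with $\K'=\C$. By Proposition \ref{lo'cal}, the algebra $\g'$ does not depend on $K$, up to isomorphism. When $K$ shrinks, the map $s$ changes on the new $K_\chi$ by the supertrace of a nilpotent operator, which is zero. So we may choose $K$ such that $K_\chi$ kills a nonzero vector of the given simple $\g'$-module. Now apply the last assertion of Theorem \ref{mackey}, starting from the end of the chain.
\end{proof}

\subsection{Examples}

Theorem \ref{main} applies, for all central charges, to the Heisenberg-Virasoro, Schr\"odinger-Virasoro and BMS algebras, the N=1 BMS superalgebra and the superconformal current algebra. It also applies to the Virasoro, Neveu-Schwarz and Ramond algebras tensored with any finite-dimensional local commutative algebra. In each case the stabilizers are found by solving linear differential equations.

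\subsubsection{The planar Galilean conformal algebra}

This algebra is spanned by the Witt algebra, an abelian current $H$, and two commuting fields of weight $2$ and $H$-charges $\pm1$. These two fields span an abelian ideal. A character of it is a pair of quadratic differentials $\varphi_\pm$. With suitable normalizations, an element $f\partial+hH$ lies in the stabilizer if and only if
$$f\varphi_\pm'+2f'\varphi_\pm=\pm h\varphi_\pm .$$

If both $\varphi_\pm$ are nonzero, then $f(\varphi_+\varphi_-)'+4f'\varphi_+\varphi_-=0$, and $f$ determines $h$. The solution space has dimension at most one, and we are in case (A). If exactly one of them is nonzero, then $f$ is arbitrary and determines $h$. The stabilizer is then a Virasoro algebra, and we are in case (B).

If both vanish, the next character is a $1$-form $\psi$, and the condition is $(f\psi)'=0$. We obtain case (A) for $\psi\ne0$, and the smooth modules over the Witt algebra for $\psi=0$.

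\subsubsection{Functional parameters}

Let $\g$ be the Virasoro algebra tensored with $\C[x,y]/(x,y)^2$. A character of the radical is a pair of Hill operators or quadratic differentials, and a change of coordinate normalizes only one of them. Fix $K$. By Theorem \ref{mackey}, characters in different $K$-orbits give nonisomorphic simple modules. These modules therefore depend on an arbitrary power series, so the characters are an essential part of the datum.

\subsubsection{Affine Takiff algebras}

Theorem \ref{radical} also gives a classification for some algebras which are not of Virasoro type. Let $\mathfrak k$ be a finite-dimensional Lie algebra. Consider the affinization of $\mathfrak k\ltimes\mathfrak k^*$, at a nonzero level for the natural pairing. A character of $\mathfrak k^*((t))$ is a connection, and its stabilizer in $\mathfrak k((t))$ is the space of horizontal sections, of dimension at most $\dim\mathfrak k$. So every simple smooth module comes from a simple module over a finite-dimensional algebroid after one abelian step.

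\end{document}
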